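\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ov}{\overline}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Successive minima and slopes at small points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a family of projective varieties over a number field or a complex function field, and let the parameter run through generic points of small height. We prove that all of Zhang's successive minima of the fibres converge, including the essential minimum. It follows that the Harder--Narasimhan polygons of the fibres of a vector bundle converge too. As an application, we show that the Harder--Narasimhan spectrum of the Hodge bundle converges along Teichm\"uller curves that equidistribute in a locus of torus covers. The proof bounds the distribution of small sections of a fibre from below, and then uses the height of the fibre to show that this bound is sharp.
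\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field or the function field of a complex curve, and let $X$ be a projective variety over $K$ of dimension $n\ge 1$. We call a nef adelic line bundle $\ov L$ on $X$ a \emph{small polarization} if $L^n>0$ and the points of height $h_{\ov L}\le\delta$ are Zariski dense for every $\delta>0$. The Weil height, the N\'eron--Tate height and the canonical heights of polarized dynamical systems all arise in this way. We say that a property holds \emph{for generic small $x$} if there are a dense open $U\subset X$ and a $\delta>0$ such that it holds at all closed points $x\in U$ with $h_{\ov L}(x)\le\delta$. The symbols $\lim_x$, $\liminf_x$ and $\limsup_x$ refer to this filter.

The equidistribution theorem of Szpiro--Ullmo--Zhang \cite{SUZ} and Yuan \cite{Yuan} can be phrased by saying that every height function on $X$ has a limit at generic small points. The same is then true of the height of the fibre $Y_x$ of a family $\pi:Y\to X$. For torsion translates of hypersurfaces in toric varieties, a formula for such limits was conjectured by Gualdi--Sombra \cite{GS}. It was proved by Destic--Hultberg--Szachniewicz \cite{DHS}, by means of a general continuity theorem for arithmetic intersection numbers in families.

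The heights of the \emph{points} of $Y_x$ are governed by finer invariants. If $\ov M$ is an adelic line bundle on a projective $K$-scheme $Z$, then Zhang's successive minima \cite{Zha1} are the numbers
$$
e_j(Z):=\inf\left\{c\in\bb R\: :\: \dim\ov{\{z\in Z: h_{\ov M}(z)\le c\}}\ge j\right\},\qquad 0\le j\le\dim Z.
$$
Thus $e_0(Z)$ is the infimum of the height and, for irreducible $Z$, the last minimum is the essential minimum. These are not intersection numbers: Zhang's inequalities only confine them to intervals depending on the height of $Z$. We address the following problem.

\begin{question}\label{Q:minima}
Do the successive minima of $Y_x$ have a limit at generic small points?
\end{question}

Our main theorem answers it affirmatively, in every dimension and for every minimum.

\begin{theorem}[Proposition \ref{P:lower} + Corollary \ref{C:e0} + Theorem \ref{T:upper}]\label{T:main}
Let $\ov L$ be a small polarization on $X$, let $\pi:Y\to X$ be a surjective morphism of projective varieties with $r=\dim Y-n$, and let $\ov M$ be a nef adelic line bundle on $Y$ with $M$ ample. Then
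$$
\lim_x e_j(Y_x)=e_j(Y/X)\qquad\text{for } 0\le j\le r,
$$
where $e_j(Y/X)$ is the real number given in Definition \ref{D:tau}. Moreover,
$$
e_0(Y/X)=\inf_Z\frac{\ov M\cdot\pi^*\ov L^n\cdot Z}{\pi^*L^n\cdot Z},
$$
where $Z$ runs through the subvarieties of $Y$ of dimension $n$ that dominate $X$.
\end{theorem}

For example, let $Y\subset\bb P^1_{\bb Q}\times\bb P^N_{\bb Q}$ be a subvariety dominating $\bb P^1$, and let $\zeta_m$ be a primitive $m$-th root of unity. Then each minimum of the Weil height on $Y_{\zeta_m}$ converges as $m\to\infty$, and the fibres over $2^{1/m}$ give the same limit.

The two inequalities in Theorem \ref{T:main} have different proofs. For the lower bound, we produce small sections of $\ov M+t\pi^*\ov L$, with $t\gg0$, on every subvariety of $Y$ that dominates $X$. This is the variational argument of \cite{SUZ,Yuan}, combined with Noetherian induction. For the upper bound, the difficulty is that a closed fibre may carry very small sections, of a degree depending on $x$, which do not extend to $Y$. We write the height of $Y_x$ as an integral of volumes of linear series of small sections, following Chen \cite{Chen} and Boucksom--Chen \cite{BC}. We show that, in the limit, the sections coming from $Y$ account for the whole integral. If the essential minimum were too large, a theorem of Balla\"y \cite{Bal} would provide one more section, and its multiples would add a definite amount to the integral.

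Applied to Grassmannians, Theorem \ref{T:main} extends the equidistribution theorem from line bundles to vector bundles.

\begin{theorem}[= Theorem \ref{T:HN}]\label{T:introHN}
Let $\ov L$ be a small polarization on a smooth $X$, and let $\ov E$ be a vector bundle on a projective model of $X$, endowed with a hermitian metric if $K$ is a number field. Then the normalized Harder--Narasimhan polygon of $\ov E_x$ has a limit at generic small points. For each break point of the limit there is a subspace of $E_{K(X)}$ which specializes, for generic small $x$, to the corresponding step of the Harder--Narasimhan filtration of $\ov E_x$.
\end{theorem}

Over a function field, closed points are curves in the model, so this is an asymptotic restriction theorem. The theorem of Mehta--Ramanathan \cite{MR}, and its version for direct images by Finski \cite{Fin}, concern general complete intersection curves. The curves in Theorem \ref{T:introHN} can be rigid, and the conclusion holds for every curve of small height that is not contained in a fixed proper closed subset.

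\begin{remark}\label{R:sharp}
It is not enough to assume that all heights converge. Let $X$ be the generic fibre of the ruling of the blow-up of $\bb P^2_{\bb C}$ at a point, and let $\ov E$ be the pull-back of $T_{\bb P^2}$. A general line and a general conic define points of $X$ of degree $1$ and $2$, which have the same height for any given line bundle on any given model. But $T_{\bb P^2}$ restricts to them as $\mc O(2)\oplus\mc O(1)$ and $\mc O(3)^{\oplus2}$, so the normalized slopes are $(2,1)$ and $(3/2,3/2)$.
\end{remark}

Our application concerns Teichm\"uller curves. Let $C$ be such a curve in a stratum of abelian differentials of genus $g$. Yu--Zuo \cite{YuZuo} introduced its \emph{Harder--Narasimhan spectrum}
$$
1=w_1(C)\ge\dots\ge w_g(C)\ge0,
$$
formed by the slopes of the Hodge bundle divided by the degree of the tautological line bundle. It has been computed in hyperelliptic loci and in non-varying strata of low genus, where it does not depend on $C$; see \cite{YuZuo,BHM}. Its polygon bounds the Lyapunov polygon from below, as conjectured by Yu \cite{Yu} and proved by Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ}. Answering a question of Matheus--M\"oller--Yoccoz, Bonatti--Eskin--Wilkinson \cite{BEW} showed that the Lyapunov exponents converge when Teichm\"uller curves equidistribute in an affine invariant submanifold $\mc M$. We obtain the corresponding statement for the $w_i$ when $\mc M$ is a \emph{locus of torus covers}, that is, when it has rank one and is defined over $\bb Q$.

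\begin{theorem}[see Subsection \ref{Sub:Teich}]\label{T:Teich}
Let $\mc M$ be a locus of torus covers, of any genus and dimension. There are real numbers $w_1(\mc M),\dots,w_g(\mc M)$ such that, for every $\varepsilon>0$, the Teichm\"uller curves $C\subset\bb P\mc M$ with
$$
\max_i|w_i(C)-w_i(\mc M)|>\varepsilon
$$
are not Zariski dense. In particular, $w_i(C_m)\to w_i(\mc M)$ for every sequence of Teichm\"uller curves $C_m\subset\bb P\mc M$ that equidistributes in $\mc M$.
\end{theorem}

We do not settle the analogous question for $\mc M$ of rank at least two, such as a whole stratum. There we know of no small polarization for which the Teichm\"uller curves are small points.

\section{Preliminaries}

From now on, $K$ is a number field or $K=\bb C(B)$ for a smooth projective curve $B$. A \emph{variety} is an integral projective $K$-scheme, not necessarily geometrically integral. Our references for adelic line bundles are \cite{Zha2,YZ}.

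\subsection{Adelic line bundles}

We use additive notation and allow rational coefficients. An adelic line bundle is \emph{nef} if it is a limit of nef (hermitian) $\bb Q$-line bundles on projective models. Nefness is preserved by sums and pull-backs, and intersection numbers of nef bundles are non-negative. The height of a closed point $z$ is
$$
h_{\ov A}(z):=\frac{\ov A\cdot z}{[K(z):K]}.
$$

We fix a nef adelic line bundle $\ov F$ of degree one on $\Spec K$. For a number field, it is the trivial bundle with $\|1\|=e^{-1/[K:\bb Q]}$ at each complex embedding. For $K=\bb C(B)$, it is $\mc O_B(b)$ for a point $b\in B$. Its pull-back to a variety of dimension $d$, still denoted by $\ov F$, satisfies
$$
h_{\ov F}=1\qquad\text{and}\qquad \ov F\cdot\ov A_1\cdots\ov A_d=A_1\cdots A_d.
$$

Let $\pi:Y\to X$ be a surjective morphism of varieties of dimensions $n+r$ and $n$, with generic fibre $Y_\eta$. We will omit $\pi^*$ from the notation. For nef bundles $\ov L$ on $X$ and $\ov A_i$ on $Y$, the projection formula reads
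\begin{equation}\label{E:proj}
\ov A_1\cdots\ov A_r\cdot\ov L^{n+1}\cdot Y=(A_1\cdots A_r\cdot Y_\eta)\,(\ov L^{n+1}\cdot X).
\end{equation}
If $\pi$ is flat, $X$ is normal and $\ov M$ is nef on $Y$, then the Deligne pairing $\ov D=\langle\ov M,\dots,\ov M\rangle$ is a nef adelic line bundle on $X$, and
\begin{equation}\label{E:Deligne}
\ov D\cdot x=\ov M^{r+1}\cdot Y_x,\qquad \ov D\cdot\ov L^n\cdot X=\ov M^{r+1}\cdot\ov L^n\cdot Y
\end{equation}
for every closed point $x$; see \cite[Chap.~4]{YZ}.

\subsection{Small sections}

A section is \emph{small} if its norm is at most $1$ everywhere, at all places. Note that $1$ is a small section of $\ov F$. We say that $\ov A$ is \emph{effective} on a variety $Z$ if a positive multiple of $\ov A$ has a non-zero small section on the normalization of $Z$. In this case $h_{\ov A}\ge0$ outside a proper closed subset. If $s$ is a non-zero small section of $\ov A$ on a normal variety $Z$ of dimension $d$, and the $\ov A_i$ are nef, then
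\begin{equation}\label{E:div}
\ov A\cdot\ov A_1\cdots\ov A_d\cdot Z\ \ge\ \ov A_1\cdots\ov A_d\cdot\dv(s)\ \ge\ 0.
\end{equation}

Assume that $\ov A$ has integral coefficients. For $c\in\bb R$, let $V^c_m(\ov A)\subset H^0(Z,mA)$ be the $K$-span of the small sections of $m\ov A-\lceil mc\rceil\ov F$, and consider the non-increasing function
$$
v_{\ov A}(c):=\limsup_{m\to\infty}\frac{\dim_KV^c_m(\ov A)}{m^d/d!}.
$$
We rely on three known results.

\begin{theorem}\label{T:known}
Let $Z$ be a normal variety of dimension $d\ge1$, and let $\ov A$ and $\ov A'$ be nef on $Z$.
\begin{enumerate}
\item\label{T:known1} If $\ov A^{d+1}>(d+1)\,\ov A^d\cdot\ov A'$, then $\ov A-\ov A'$ is effective.
\item\label{T:known2} If $A$ is ample, then $\ov A^{d+1}=(d+1)\int_0^\infty v_{\ov A}(c)\,dc$.
\item\label{T:known3} If $A$ is ample and $c\in\bb Q$ is less than the essential minimum of $h_{\ov A}$, then $\ov A-c\ov F$ is effective.
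\end{enumerate}
\end{theorem}

Part \eqref{T:known1} is the Siu--Yuan inequality; see \cite{Yuan} and \cite[\S5.2]{YZ}. Part \eqref{T:known2} combines the Hilbert--Samuel formula \cite[\S5.2]{YZ} with the integral formula for the arithmetic volume of \cite{Chen,BC}; see \cite{CM} for a treatment that includes function fields. Part \eqref{T:known3} is the main theorem of \cite{Bal}.

\subsection{Small polarizations}

For the rest of the paper, $\ov L$ is a small polarization on a variety $X$ of dimension $n\ge1$. If $X'\to X$ is surjective and generically finite, then the pull-back of $\ov L$ is a small polarization on $X'$. Any property of generic small points of $X'$ holds at all the points lying over a generic small point of $X$.

The next lemma is Yuan's equidistribution theorem \cite{Yuan}. We recall its proof in the form that we need.

\begin{lemma}\label{L:equi}
We have $\ov L^{n+1}=0$. If $\ov D$ is a difference of nef adelic line bundles on $X$, then
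$$
\lim_xh_{\ov D}(x)=\frac{\ov D\cdot\ov L^n}{L^n}.
$$
\end{lemma}
\begin{proof}
If $\ov L^{n+1}>0$, then $\ov L-c\ov F$ is effective for some $c>0$ by Theorem \ref{T:known}\eqref{T:known1}. This contradicts the density of small points.

For the second assertion we may take $\ov D$ nef. Let $a\ge0$ be the right hand side, and let $c>0$ be rational. As $t\to\infty$, we have
$$
\begin{aligned}
(\ov D+t\ov L)^{n+1}-(n+1)(\ov D+t\ov L)^n\cdot c\ov F&=(n+1)(a-c)L^n\,t^n+O(t^{n-1}),\\
(c\ov F+t\ov L)^{n+1}-(n+1)(c\ov F+t\ov L)^n\cdot\ov D&=(n+1)(c-a)L^n\,t^n+O(t^{n-1}).
\end{aligned}
$$
By Theorem \ref{T:known}\eqref{T:known1}, there is a $t$ such that, on a dense open subset, $h_{\ov D}\ge c-th_{\ov L}$ if $c<a$, and $h_{\ov D}\le c+th_{\ov L}$ if $c>a$. Since also $h_{\ov D}\ge0$, the lemma follows.
\end{proof}

\section{Lower bounds via small sections}\label{S:lower}

In this section we define the limits in Theorem \ref{T:main} and show that they bound the minima of the fibres from below. Let $\pi:Y\to X$ and $\ov M$ be as in that theorem. A subvariety $Z\subset Y$ is \emph{horizontal} if it dominates $X$, and we then put $r_Z:=\dim Z-n$. A \emph{multisection} is a horizontal subvariety with $r_Z=0$.

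\begin{definition}\label{D:tau}
For a horizontal subvariety $Z\subset Y$, set
$$
\begin{aligned}
h(Z)&:=\frac{\ov M^{r_Z+1}\cdot\ov L^n\cdot Z}{(r_Z+1)\,M^{r_Z}\cdot L^n\cdot Z},\\
\tau(Z)&:=\sup\{c\in\bb Q\: :\:\ov M+t\ov L-c\ov F\text{ is effective on $Z$ for some }t\in\bb Q_{\ge0}\}.
\end{aligned}
$$
For $0\le j\le r$, set
$$
e_j(Y/X):=\inf\{\tau(Z)\: :\: Z\subset Y\text{ horizontal with } r_Z\ge j\}.
$$
\end{definition}

Up to normalization, $h(Z)$ is the height of $Z_\eta$ over $K(X)$ in the sense of Moriwaki \cite{Mor}. Replacing $\ov M$ by $a\ov M+a'\ov F$, with $a>0$ and $a'\ge0$, transforms $h$, $\tau$ and all the minima by the same map $c\mapsto ac+a'$.

\begin{lemma}\label{L:h-tau}
Every horizontal $Z$ satisfies $0\le h(Z)\le\tau(Z)\le(r_Z+1)h(Z)$. In particular, $\tau(Z)=h(Z)$ for a multisection.
\end{lemma}
\begin{proof}
Write $k=r_Z$ and $d=n+k$, and compute all intersection numbers on $Z$. By \eqref{E:proj} and Lemma \ref{L:equi}, a product with at least $n+1$ factors $\ov L$ vanishes.

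The first inequality holds by nefness. For the second one, we may add $\ov F$ to $\ov M$ and so assume that $h(Z)>0$. Take a rational $c$ with $0<c<h(Z)$. Since $(d+1)\binom dn=(k+1)\binom{d+1}n$, we find
$$
(\ov M+t\ov L)^{d+1}-(d+1)\,c\,(M+tL)^d=(d+1)\binom dn(M^k\cdot L^n)\,(h(Z)-c)\,t^n+O(t^{n-1}).
$$
This is positive for $t\gg0$, so $c\le\tau(Z)$ by Theorem \ref{T:known}\eqref{T:known1}.

Finally, if $\ov M+t\ov L-c\ov F$ is effective, we intersect it with $\ov M^k\cdot\ov L^n$. By \eqref{E:div} we get $c\,M^k\cdot L^n\le\ov M^{k+1}\cdot\ov L^n$, which is the third inequality.
\end{proof}

\begin{proposition}\label{P:lower}
For $0\le j\le r$, we have $\liminf_xe_j(Y_x)\ge e_j(Y/X)$.
\end{proposition}
\begin{proof}
Fix $c<e_j(Y/X)$. We claim that, for every closed $Z\subset Y$ and for generic small $x$, the points of $Z_x$ of height at most $c$ lie in a closed subset of dimension less than $j$. For $j=0$ this means that there are no such points. The case $Z=Y$ proves the proposition.

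We argue by Noetherian induction, and we may assume that $Z$ is irreducible. If $Z$ is not horizontal, or if $r_Z<j$, then $\dim Z_x<j$ for $x$ in a dense open subset. Otherwise $\tau(Z)>c$. Hence there are $c'>c$, $t\ge0$ and a proper closed subset $Z'\subset Z$ such that
$$
h_{\ov M}(z)\ge c'-t\,h_{\ov L}(\pi(z))\qquad\text{for all closed points }z\in Z\setminus Z'.
$$
As soon as $t\,h_{\ov L}(x)<c'-c$, all the points of $Z_x$ of height at most $c$ lie in $Z'_x$. We conclude by applying the induction hypothesis to $Z'$.
\end{proof}

We now identify $e_0(Y/X)$. The descent below is modelled on the proofs of the numerical criteria of Kleiman \cite{Kle} and Zhang \cite{Zha1}.

\begin{lemma}\label{L:descent}
Let $Z$ be horizontal and let $\varepsilon>0$. Then $Z$ contains a multisection $Z'$ with $h(Z')\le h(Z)+\varepsilon$.
\end{lemma}
\begin{proof}
By induction, it suffices to assume that $k=r_Z\ge1$ and to find a horizontal prime divisor $D\subset Z$ with $h(D)\le h(Z)+\varepsilon$. By Lemma \ref{L:h-tau}, some $m(\ov M+t\ov L-c\ov F)$ with $c>h(Z)-\varepsilon$ has a non-zero small section on the normalization of $Z$. Let $\sum a_iD_i$ be the horizontal part of the push-forward of its divisor to $Z$. The other components have zero intersection with $M^{k-1}\cdot L^n$, so
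$$
\sum_ia_i\,M^{k-1}\cdot L^n\cdot D_i=m\,M^k\cdot L^n\cdot Z>0.
$$
They have non-negative intersection with $\ov M^k\cdot\ov L^n$, so \eqref{E:div} gives
$$
\sum_ia_i\,k\,h(D_i)\,M^{k-1}\cdot L^n\cdot D_i\le m\big((k+1)h(Z)-c\big)\,M^k\cdot L^n\cdot Z.
$$
Therefore $h(D_i)\le h(Z)+(h(Z)-c)/k\le h(Z)+\varepsilon$ for some $i$.
\end{proof}

\begin{corollary}\label{C:e0}
The number $e_0(Y/X)$ is the infimum of $h(Z)$ over all multisections $Z\subset Y$.
\end{corollary}
\begin{proof}
By Lemma \ref{L:h-tau}, we have $\tau=h$ on multisections and $\tau\ge h$ in general. Now apply Lemma \ref{L:descent}.
\end{proof}

\section{Upper bounds via volumes}\label{S:upper}

This section is devoted to the remaining inequality.

\begin{theorem}\label{T:upper}
Every horizontal $Z\subset Y$ satisfies $\limsup_xe_{r_Z}(Z_x)\le\tau(Z)$. Consequently,
$$
\limsup_xe_j(Y_x)\le e_j(Y/X)\qquad\text{for }0\le j\le r.
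$$
\end{theorem}

The second assertion follows from the first, because $e_j(Y_x)\le e_{r_Z}(Z_x)$ whenever $r_Z\ge j$. For a multisection, the first assertion follows from Lemmas \ref{L:equi} and \ref{L:h-tau}.

When $r_Z\ge1$, we replace $Y$ by the normalization of $Z$, and $X$ by the finite cover given by the Stein factorization. This preserves $\tau$, and a general fibre of the new family is finite over the corresponding $Z_x$. Next we replace $\ov M$ by $a\ov M+a'\ov F$ for suitable positive integers $a$ and $a'$. Any given section of $aM$ becomes small once it is multiplied by a suitable element of $K^*$ and $a'$ is large. Since $K$ has characteristic zero, we may thus assume for the rest of the section that:
\begin{enumerate}[(a)]
\item $Z=Y$ is normal and $r\ge1$;
\item the fibres of $\pi$ over a dense open subset are normal and geometrically integral of dimension $r$;
\item\label{A:small} $M$ is very ample and $H^0(Y,M)$ has a basis of small sections.
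\end{enumerate}
We write $\tau=\tau(Y)$, $d=n+r$ and $\rho=M^r\cdot Y_\eta$.

\subsection{The generic fibre}

Fix a trivialization of $L$ on a dense open subset of $X$. For $c\ge0$, let
$$
W^c_m\subset H^0(Y_\eta,mM)
$$
be the $K(X)$-span of the restrictions of the small sections of $m\ov M+l\ov L-\lceil mc\rceil\ov F$, for all integers $l\ge0$. These spaces form a graded linear series $W^c_\bullet$. Its volume
$$
u(c):=\limsup_{m\to\infty}\frac{\dim_{K(X)}W^c_m}{m^r/r!}
$$
is non-increasing in $c$, is at most $\rho$, and vanishes for $c>\tau$. To compare it with volumes on $Y$, we use an elementary fact.

\begin{lemma}\label{L:filtration}
Let $Y'\subset Y$ be horizontal. There is an effective ample divisor $H$ on $X$ such that, for all $m\ge0$, the sheaf $\pi_*\mc O_{Y'}(mM)$ has a finite filtration whose graded pieces embed in $\mc O_X((m+1)H)$.
\end{lemma}
\begin{proof}
Suppose first that $Y'$ is a multisection. For $H$ sufficiently ample, $H-M$ has a non-zero section on $Y'$, and the torsion-free sheaf $\pi_*\mc O_{Y'}$ embeds in a direct sum of copies of $\mc O_X(H)$. Then $\pi_*\mc O_{Y'}(mM)$ embeds in a direct sum of copies of $\mc O_X((m+1)H)$.

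If $r_{Y'}\ge1$, a general hyperplane section $Y''\subset Y'$ is horizontal, and it is integral because $\dim Y'\ge2$. We have $\pi_*\mc O_{Y'}(-M)=0$ and exact sequences
$$
0\to\pi_*\mc O_{Y'}((m-1)M)\to\pi_*\mc O_{Y'}(mM)\to\pi_*\mc O_{Y''}(mM).
$$
Hence any $H$ that works for $Y''$ also works for $Y'$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{P:generic}
We have $\rho\,h(Y)\le\int_0^\tau u(c)\,dc$.
\end{proposition}
\begin{proof}
Take $H$ as in Lemma \ref{L:filtration} for $Y'=Y$, and let $t$ be a positive integer. The space $V^c_m(\ov M+t\ov L)$ generates a subsheaf of $\pi_*\mc O_Y(mM)\otimes\mc O_X(mtL)$ of rank at most $\dim W^c_m$. Intersecting this subsheaf with the filtration of the lemma, we get
$$
\dim_KV^c_m(\ov M+t\ov L)\le\dim_{K(X)}W^c_m\cdot h^0\big(X,mtL+(m+1)H\big).
$$
It follows that $v_{\ov M+t\ov L}(c)\le\binom dn(tL+H)^n\,u(c)$. By Theorem \ref{T:known}\eqref{T:known2},
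$$
(\ov M+t\ov L)^{d+1}\le(d+1)\binom dn(tL+H)^n\int_0^\tau u(c)\,dc.
$$
Both sides are polynomials in $t$ of degree at most $n$. Comparing the coefficients of $t^n$ gives
$$
\ov M^{r+1}\cdot\ov L^n\cdot Y\le(r+1)(L^n\cdot X)\int_0^\tau u(c)\,dc.
$$
This is the claim, because $M^r\cdot L^n\cdot Y=\rho\,(L^n\cdot X)$.
\end{proof}

\subsection{The closed fibres}

For a closed point $x$ in a suitable dense open subset, $Y_x$ is a normal variety over $K$. We put
$$
v_x(c):=\frac{v_{\ov M|_{Y_x}}(c)}{[K(x):K]}.
$$

\begin{lemma}\label{L:total}
We have $\lim_x\int_0^\infty v_x(c)\,dc=\rho\,h(Y)$.
\end{lemma}
\begin{proof}
Choose a birational morphism $X'\to X$, with $X'$ normal, over which the strict transform of $Y$ is flat. Let $\ov D$ be the Deligne pairing of the pull-back of $\ov M$. By Theorem \ref{T:known}\eqref{T:known2} and \eqref{E:Deligne}, the integral equals $h_{\ov D}(x)/(r+1)$ for $x$ in a dense open subset. The result follows from Lemma \ref{L:equi} and the second formula in \eqref{E:Deligne}.
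\end{proof}

\begin{lemma}\label{L:special}
If $0\le c'<c<\tau$, then $\liminf_xv_x(c')\ge u(c)$.
\end{lemma}
\begin{proof}
Since $c<\tau$, there is a non-zero small section $s$ of some $p\ov M+l\ov L-q\ov F$ with $q/p>c$. Write $m=kp+i$ with $1\le i\le p$. For $m\gg0$ we have $kq\ge\lceil mc\rceil$. Then $W^c_m$ contains the product of $s^k$ with every monomial of degree $i$ in the basis of \ref{A:small}. Thus $W^c_m$ defines a birational map for all $m\gg0$.

Fix $\varepsilon>0$. We apply Fujita approximation for graded linear series with this property \cite[Thm.~3.5]{LM} to the geometrically integral variety $Y_\eta$. It provides an $m$ such that the image of the map defined by $W^c_m$ has degree
$$
e\ge m^r(u(c)-\varepsilon).
$$
Choose a basis of $W^c_m$ formed by the restrictions of small sections $s_0,\dots,s_N$, where $s_i$ is a section of $m\ov M+l_i\ov L-\lceil mc\rceil\ov F$. For $x$ in a dense open subset, the $s_i$ define a rational map $Y_x\dashrightarrow\bb P^N_{K(x)}$ whose image also has dimension $r$ and degree $e$. So the monomials of degree $k$ in the $s_i|_{Y_x}$ span a $K(x)$-vector space of dimension $ek^r/r!+O(k^{r-1})$.

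Put $\gamma:=m(c-c')/2$, and assume moreover that $l_i\,h_{\ov L}(x)\le\gamma$ for all $i$. Consider a monomial $\prod s_i^{k_i}$ of degree $k$. The adelic line bundle
$$
\big(k\lceil mc\rceil-\lceil kmc'\rceil\big)\ov F-\Big(\sum_ik_il_i\Big)\ov L|_x
$$
on $\Spec K(x)$ has degree at least $[K(x):K](k\gamma-1)$. By Minkowski's theorem or Riemann--Roch, it is spanned over $K$ by small sections once $k$ is large in terms of $x$. Multiplying the monomial by these sections, we see that the whole $K(x)$-line that it spans lies in $V^{c'}_{km}(\ov M|_{Y_x})$. Letting $k\to\infty$, we obtain $v_x(c')\ge e/m^r\ge u(c)-\varepsilon$.
\end{proof}

\begin{corollary}\label{C:tail}
We have $\lim_x\int_\tau^\infty v_x(c)\,dc=0$.
\end{corollary}
\begin{proof}
By Lemma \ref{L:total} and Proposition \ref{P:generic}, it is enough to show that
$$
\liminf_x\int_0^\tau v_x(c)\,dc\ge\int_0^\tau u(c)\,dc.
$$
We may assume that $\tau>0$. Fix $N\ge3$ and put $c_i:=i\tau/N$. Since $v_x$ and $u$ are non-increasing, Lemma \ref{L:special} gives
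$$
\liminf_x\int_0^\tau v_x\ge\frac\tau N\sum_{i=1}^{N-2}\liminf_xv_x(c_i)\ge\frac\tau N\sum_{i=1}^{N-2}u(c_{i+1})\ge\int_0^\tau u-\frac{2\rho\tau}N.
$$
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
Fix a rational $\sigma>\tau$. Let $x$ be a closed point such that $Y_x$ is normal and geometrically integral, of dimension $r$ and degree $\rho$ over $K(x)$, and suppose that $e_r(Y_x)>\sigma$. By Theorem \ref{T:known}\eqref{T:known3}, there is a non-zero small section $s$ of $p\ov M-q\ov F$ on $Y_x$, with $q/p=\sigma$.

Let $0\le c<\sigma$. For $m\gg0$, let $k$ be the least integer with $kq\ge\lceil mc\rceil$, and put
$$
i:=m-kp=m(1-c/\sigma)+O(1).
$$
By \ref{A:small}, the space $H^0(Y_x,iM)$ is spanned over $K$ by small sections for $i\gg0$. Hence $V^c_m(\ov M|_{Y_x})$ contains $s^k\cdot H^0(Y_x,iM)$, and so $v_x(c)\ge\rho(1-c/\sigma)^r$. Integrating, we get
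$$
\int_\tau^\infty v_x(c)\,dc\ge\frac{\rho\,(\sigma-\tau)^{r+1}}{(r+1)\,\sigma^r}.
$$
The right hand side is positive and independent of $x$. By Corollary \ref{C:tail}, this inequality fails for generic small $x$. Thus $e_r(Y_x)\le\sigma$ for generic small $x$, as required.
\end{proof}

\section{Harder--Narasimhan filtrations}

We now deduce Theorems \ref{T:introHN} and \ref{T:Teich}. Only the case $j=0$ of Theorem \ref{T:main} is needed.

\subsection{Vector bundles}

Assume that $X$ is smooth. Let $\ov E$ be a vector bundle of rank $N$ on a projective model of $X$ over $\Spec\mc O_K$ or over $B$. In the first case, we endow it with a smooth hermitian metric that is invariant under complex conjugation.

For a closed point $x$, the fibre $\ov E_x$ is a hermitian vector bundle over the integers of $K(x)$, or a vector bundle on the smooth projective curve with function field $K(x)$. A subspace $V\subset E_x\otimes_{K(x)}\ov K$ is defined over a finite extension $K'$ of $K(x)$. We write $\deg V$ for the degree of the corresponding saturated subbundle, divided by $[K':K]$. It satisfies
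\begin{equation}\label{E:supermod}
\deg V+\deg V'\le\deg(V+V')+\deg(V\cap V').
\end{equation}
Let $D_k(x)$ be the supremum of $\deg V$ over the subspaces of dimension $k$. In characteristic zero, Harder--Narasimhan filtrations commute with finite extensions. Hence the normalized Harder--Narasimhan polygon $P_x$ of $\ov E_x$ is the least concave function on $[0,N]$ with $P_x(k)\ge D_k(x)$ for all $k$.

Let $G_k\to X$ be the Grassmannian of $k$-dimensional subspaces of $E$, and let $\ov S$ be the determinant of its tautological subbundle, with the induced model and metric. The degree of a subspace $V$ as above is the value of $h_{\ov S}$ at the point $[V]\in G_k$. A $k$-dimensional subspace $W\subset E\otimes\ov{K(X)}$ determines a multisection $Z_W\subset G_k$, and we define
$$
\deg_{\ov L}W:=\frac{\ov S\cdot\ov L^n\cdot Z_W}{L^n\cdot Z_W},\qquad D_k:=\sup_{\dim W=k}\deg_{\ov L}W.
$$

\begin{theorem}\label{T:HN}
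The numbers $D_k$ are finite. Let $P$ be the least concave function on $[0,N]$ with $P(k)\ge D_k$ for all $k$.
\begin{enumerate}
\item\label{T:HN1} We have $\lim_xP_x=P$.
\item\label{T:HN2} If $k$ is a break point of $P$, there is a unique $k$-dimensional subspace $W_k\subset E\otimes\ov{K(X)}$ with $\deg_{\ov L}W_k=P(k)$, and it is defined over $K(X)$. For generic small $x$, the specialization of $W_k$ at $x$ is a step of the Harder--Narasimhan filtration of $\ov E_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \eqref{T:HN1}. The bundle $-\ov S$ is relatively ample over the model of $X$ and, in the number field case, its metric is positive along the fibres. So there is a nef $\ov H$ on $X$ such that $\ov M:=\ov H-\ov S$ is nef on $G_k$ and $M$ is ample. For this $\ov M$, using Corollary \ref{C:e0}, we have
$$
e_0((G_k)_x)=h_{\ov H}(x)-D_k(x),\qquad e_0(G_k/X)=\frac{\ov H\cdot\ov L^n}{L^n}-D_k.
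$$
Theorem \ref{T:main} and Lemma \ref{L:equi} show that $D_k$ is finite and that $\lim_xD_k(x)=D_k$. The concave envelopes therefore converge.

Part \eqref{T:HN2}. We have $P(k)=D_k$ and $\gamma:=2P(k)-P(k-1)-P(k+1)>0$. For generic small $x$, the corresponding quantity for $P_x$ exceeds $\gamma/2$, so the filtration of $\ov E_x$ has a step $V_x$ of rank $k$. Let $V\ne V_x$ be another $k$-dimensional subspace over $\ov K$, and put $i:=k-\dim(V\cap V_x)\ge1$. By \eqref{E:supermod} and concavity,
\begin{equation}\label{E:gap}
\deg V\le P_x(k+i)+P_x(k-i)-P_x(k)<P_x(k)-\gamma/2.
\end{equation}

Let $W$ be any $k$-dimensional subspace with $\deg_{\ov L}W>D_k-\gamma/4$. We apply Lemma \ref{L:equi} to $\ov S$ on $Z_W$, together with part \eqref{T:HN1}. For generic small $x$, every geometric point of $Z_W$ over $x$ is then a subspace of degree greater than $P_x(k)-\gamma/2$. By \eqref{E:gap}, the only such point is $[V_x]$. These $x$ are Zariski dense, so $Z_W\to X$ is birational and any two such $W$ coincide. As $D_k$ is the supremum of the degrees, this unique $W$ has degree $D_k$.
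\end{proof}

\subsection{Teichm\"uller curves}\label{Sub:Teich}

It remains to view the Teichm\"uller curves in a locus of torus covers as points of N\'eron--Tate height zero.

\begin{proof}[Proof of Theorem \ref{T:Teich}]
The projectivization $\bb P\mc M$ is algebraic by \cite{Fil}. Write $n+1$ for its dimension. If $n=0$ there is nothing to prove, so assume that $n\ge1$.

Since $\mc M$ has rank one and is defined over $\bb Q$, the classes of $\omega$ and $\ov\omega$ span a rational subvariation of Hodge structure of rank two. So the absolute periods of $\omega$ form a lattice $\Lambda$, and $\bb C/\Lambda$ is an elliptic quotient of the Jacobian. We normalize $\bb P\mc M$, label the zeros $z_0,z_1,\dots$ of $\omega$, and add level $3$ structures to the curve and to its elliptic quotient. A connected component of the result is a smooth quasi-projective complex variety $T$, which is finite and surjective over $\bb P\mc M$. It maps to the compactified modular curve $B$ of level $3$. Put $K:=\bb C(B)$, and let $A/K$ be the generic elliptic curve.

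After reordering the zeros, a basis of $\Lambda$ and the relative periods $\int_{z_0}^{z_i}\omega$, for $1\le i\le n$, are local coordinates at a general point of $\mc M$. Hence the images of the divisors $z_i-z_0$ in the elliptic quotient define a dominant and generically finite map
$$
\varphi:T_K\to A^n.
$$
Choose a smooth projective compactification $\mc X$ of $T$ over $B$, with normal crossing boundary, such that $\varphi$ extends to $X:=\mc X_K$. Let $\ov L$ be the pull-back of a symmetric ample line bundle on $A^n$ with its canonical adelic metric \cite{Zha2}. It is nef, we have $L^n>0$, and the preimages of the torsion points are dense and have height zero. Thus $\ov L$ is a small polarization.

Thanks to the level structures, the local monodromies around the boundary are unipotent. The Hodge bundle therefore has a canonical extension $\ov E$ to $\mc X$, whose formation commutes with pull-back to smooth curves meeting $T$. The tautological line bundle is the direct summand of $\ov E$ given by the elliptic quotient. So it is the pull-back of the Hodge bundle of $B$, whose degree we denote by $d_0>0$.

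Let $C\subset\bb P\mc M$ be a Teichm\"uller curve. A component of its preimage in $T$ dominates $B$, and hence it defines a closed point $x\in X$. By the previous paragraph,
$$
w_i(C)=\frac{P_x(i)-P_x(i-1)}{d_0}.
$$
The surfaces parametrized by $C$ are Veech surfaces whose absolute periods form a lattice. They have trace field $\bb Q$ and are therefore square-tiled; see \cite{KS,GJ}. In particular their relative periods lie in $\Lambda\otimes\bb Q$. So $\varphi(x)$ is a torsion point and $h_{\ov L}(x)=0$.

Define $w_i(\mc M):=(P(i)-P(i-1))/d_0$, with $P$ as in Theorem \ref{T:HN}. By that theorem, the points $x$ coming from curves with $\max_i|w_i(C)-w_i(\mc M)|>\varepsilon$ lie in a proper closed subset of $X$. As $T\to\bb P\mc M$ is finite, these curves lie in a proper Zariski closed subset of $\bb P\mc M$. Finally, the affine measure of $\mc M$ has full support, so such a subset contains only finitely many terms of an equidistributing sequence.
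\end{proof}

\begin{remark}
The proof computes $w_i(\mc M)$ as the normalized slopes of the Hodge bundle with respect to the N\'eron--Tate class $\ov L^n$. By Theorem \ref{T:HN}\eqref{T:HN2}, whenever $w_k(\mc M)>w_{k+1}(\mc M)$, a single algebraic subsheaf of the Hodge bundle on $T$ induces the rank $k$ step of the Harder--Narasimhan filtration on all Teichm\"uller curves not contained in some proper closed subset. Passing to the limit in \cite{EKMZ} by means of \cite{BEW}, one also sees that the Lyapunov polygon of $\mc M$ lies on or above the polygon of the $w_i(\mc M)$.
\end{remark}

\end{document}
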